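\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\co}{\mathcal O}
\newcommand{\M}{\mathfrak M}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\mult}{\mathrm{mult}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
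\newtheorem{BigTheorem}{Theorem}
\renewcommand{\theBigTheorem}{\Alph{BigTheorem}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Barsotti-Tate groups and residual intersections]
{Endomorphisms of supersingular Barsotti-Tate groups and residual intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the deformations of a two-dimensional supersingular Barsotti-Tate group
with $\Z_{p^2}$-action to which a given extra endomorphism lifts. Howard found the
components of this locus, their multiplicities, and their intersection numbers
with a distinguished divisor. We give a short and purely local proof of his
theorems. The total proper intersection is computed first, from a $2\times2$
Jacobian determinant, and the vertical multiplicities are then found by
subtraction. The argument also covers $p=2$, which was excluded from the original
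multiplicity and intersection formulas.
\end{abstract}

\maketitle


\section{Introduction}

Fix a prime $p$, an algebraic closure $\F$ of $\F_p$, and set $W=W(\F)$. Let
$\fg_0$ be the $p$-Barsotti-Tate group of a supersingular elliptic curve over $\F$,
and embed in $\Delta_0=\End(\fg_0)$ the ring of integers of a quadratic field
extension $E_0/\Q_p$. Put $\co_{0,s}=\Z_p+p^s\co_{E_0}$, fix an integer $c\ge0$,
and write $\co_{0,c}=\Z_p[\gamma]$. In the deformation space $\M_0$ of $\fg_0$ lies
the locus $\Y_0$ to which $\gamma$ lifts. By the work of Gross and Keating
\cite{gross,keating,GK} it is a reduced divisor with components
$\fC(0),\ldots,\fC(c)$, the \emph{quasi-canonical lifts}. They are indexed so that
the subring of $\co_{E_0}$ which lifts to $\fC(s)$ is $\co_{0,s}$.

Howard \cite{howard} solved the same problem in dimension two, in order to compare
intersection numbers on a Shimura surface with Fourier coefficients of a Hilbert
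modular form \cite{howardII}. The purpose of this article is to give a simpler
proof of his results. To state them, set
\[
\fg=\fg_0\otimes\Z_{p^2},\qquad \Delta=\Delta_0\otimes\Z_{p^2},\qquad
E=E_0\otimes\Q_{p^2},\qquad \co_s=\co_{0,s}\otimes\Z_{p^2},
\]
so that $\co_E=\co_0\subset\Delta=\End_{\Z_{p^2}}(\fg)$. Let $\M=\Spf(R)$ be the
deformation space over $W$ of $\fg$ with its $\Z_{p^2}$-action, and let
$\Y=\Spf(R/J)$ be the locus to which $\gamma$ lifts. The functor
$\otimes\,\Z_{p^2}$ embeds $\M_0$ as a divisor in $\M$, and $\Y_0=\Y\cap\M_0$.

A \emph{component} of $\Y$ is $\fC=\Spf(R/\fp)$ with $\fp$ a minimal prime over $J$.
It is \emph{vertical} if $p\in\fp$, \emph{horizontal} otherwise, and \emph{proper}
if it is not contained in $\M_0$. We write $\mult_\Y(\fC)$ for the length of
$(R/J)_\fp$, and $I(\fC,\M_0)$ for the length of $\fC\cap\M_0$. The group
$\Delta^\times$ acts on $\M$, and $\co_E^\times$ preserves $\Y$. Put
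\[
\fC(s,\xi)=\xi*\fC(s)\quad(\xi\in\co_E^\times),\qquad
H_s=\co_{E_0}^\times\cdot\co_s^\times .
\]

\begin{BigTheorem}\label{ThmA}
Suppose $E_0/\Q_p$ is unramified.
\begin{enumerate}
\item The $\fC(s,\xi)$ with $0\le s\le c$ and $\xi\in\co_E^\times/H_s$ form a
complete list, without repetition, of the horizontal components of $\Y$.
\item The number of vertical components is two if $c>0$, and zero if $c=0$.
\end{enumerate}
\end{BigTheorem}

\begin{proof}
For (a) see Lemma \ref{Lem:one type} and Proposition \ref{Prop:standard}; for (b)
see Proposition \ref{Prop:vertical}.
\end{proof}

When $E_0$ is ramified the field $E$ has a second ramified quadratic subfield
$E_0'$. An embedding $\co_{E_0'}\to\Delta_0$ gives quasi-canonical lifts
$\fC'(s)\subset\M_0$, and extends $\Z_{p^2}$-linearly to $j':\co_E\to\Delta$. As
recalled in \S\ref{ss:nonstandard}, there is a $w\in\Delta^\times$ with
$wj'(x)w^{-1}=x$ for all $x\in\co_E$. Put
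\[
\fC'(s,\xi)=\xi w*\fC'(s),\qquad H_s'=\co_{E_0'}^\times\cdot\co_s^\times .
\]

\begin{BigTheorem}\label{ThmB}
Suppose $E_0/\Q_p$ is ramified.
\begin{enumerate}
\item The $\fC(s,\xi)$ with $\xi\in\co_E^\times/H_s$ and the $\fC'(s,\xi)$ with
$\xi\in\co_E^\times/H'_s$, for $0\le s\le c$, form a complete list, without
repetition, of the horizontal components of $\Y$.
\item The number of vertical components is two if $c>0$, and zero if $c=0$.
\end{enumerate}
\end{BigTheorem}

\begin{proof}
For (a) see Propositions \ref{Prop:standard} and \ref{Prop:nonstandard}; for (b)
see Proposition \ref{Prop:vertical}.
\end{proof}

\begin{BigTheorem}\label{ThmC}
The horizontal components of $\Y$ have multiplicity one. If $c>0$, both vertical
components have multiplicity $2p^{c-1}+4p^{c-2}+\cdots+2c\,p^0$.
\end{BigTheorem}

\begin{proof}
See Corollary \ref{Cor:reduced} and Proposition \ref{Prop:vertical}.
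\end{proof}

Let $d$ be the valuation of the discriminant of $E_0$. For ramified $E_0$ one has
$d=1$ if $p$ is odd, and $d\in\{2,3\}$ if $p=2$.

\begin{BigTheorem}\label{ThmD}
The total proper intersection of $\Y$ with $\M_0$ is
\[
\sum_{\fC\ \mathrm{proper}}\mult_\Y(\fC)\cdot I(\fC,\M_0)=
\begin{cases}
c\left(\dfrac{p^{c+1}-1}{p-1}+\dfrac{p^{c}-1}{p-1}\right)
 &\text{if $E_0$ is unramified,}\\[2ex]
(2c+d)\,\dfrac{p^{c+1}-1}{p-1}&\text{if $E_0$ is ramified.}
\end{cases}
\]
\end{BigTheorem}

\begin{proof}
Combine Proposition \ref{Prop:total} with (\ref{degree}).
\end{proof}

These are Theorems A--D of \cite{howard}, except that there $p$ is assumed odd in
Theorem \ref{ThmD} and in the second half of Theorem \ref{ThmC}. That restriction
is the source of the hypothesis in \cite{howardII} that $2$ splits in the real
quadratic field. We also recover the individual numbers $I(\fC,\M_0)$.

The proof in \cite{howard}, the only one we know of, classifies the horizontal
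components using Hilbert-Blumenthal surfaces and complex multiplication. It finds
their intersection numbers from Keating's calculation of endomorphism rings, and
finds the vertical multiplicities by a long recursive calculation with Zink's
windows. Theorem \ref{ThmD} is the sum of the results.

We use none of these tools, and we reverse the order. If $y=0$ is the equation of
$\M_0$, then $\Y$ is defined by equations $\alpha=y\beta=0$. Its proper part is the
residual curve $\alpha=\beta=0$, so Theorem \ref{ThmD} asks for the valuation of
$\beta$ at the points of $\Y_0$. At these points $\beta$ is the ratio of the
Jacobians of $\Y$ and $\Y_0$, and first order deformation theory expresses both in
terms of the discriminant of $\gamma$. The horizontal terms of the sum are
intersections of polynomials in one variable. There are two candidates for vertical
components, exchanged by a symmetry, and their multiplicity is half of what remains.

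Several ingredients are borrowed. The classification of points by CM order and
reflex type, the element $w$, the use of the Hasse-Witt locus, and the description
of $\M_0$ by an action of $M_2(\Z_p)$ all appear in \cite{howard}. The coordinates
of \S\ref{ss:hasse} are the partial Hasse invariants of Goren-Oort \cite{GO}, and
equations are counted as in Kudla-Rapoport \cite{KR}. The study of lifts through
lattices in a Tate module follows Gross \cite{gross}; see also \cite{LZ}. Residual
intersection is a classical technique \cite[Chapter 9]{fulton}. Terstiege
\cite{terstiege} studies special cycles on this moduli space by restricting them to
a well understood divisor, and the Kodaira-Spencer isomorphism is used to treat the
\emph{improper} components in the adjunction formula of \cite{howardII}. We have
not seen the Jacobian used to compute the proper intersection.

\subsection{Notation}

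Let $\sigma$ be the nontrivial automorphism of $\Z_{p^2}$. It acts on $\Delta$ with
fixed ring $\Delta_0$, and commutes with the main involution $x\mapsto\bar x$. Fix
an algebraic closure $\overline K$ of $W[1/p]$, with valuation normalized by
$\ord(p)=1$. Set $\delta=\gamma-\bar\gamma$, and let $\lambda\in\overline K$ be a
square root of $\delta^2\in\Z_p$. Thus
\[
\ord(\lambda)=c+d/2 .
\]
A monic polynomial in $W[x]$ is \emph{distinguished} if it is a power of $x$ modulo
$p$. We abbreviate $q_s=(p^s-1)/(p-1)$. Deformations are taken over complete local
Noetherian $W$-algebras with residue field $\F$.


\section{Preliminaries}

In \S\ref{ss:dieudonne} we list the general theorems on Barsotti-Tate groups that
will be used. In \S\ref{ss:involution} and \S\ref{ss:hasse} we construct an
involution of $\M$ and coordinates adapted to it.

\subsection{Dieudonn\'e theory}\label{ss:dieudonne}

A deformation of $\fg$ is a pair $(\fG,\rho)$ with $\rho:\fg\cong\fG_{/\F}$.
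Homomorphisms between deformations are determined by their reductions, and the
locus to which an endomorphism lifts is closed \cite[Proposition 2.9]{RZ}. Write
\[
0\to\Fil(\fG)\to\D(\fG)\to\Lie(\fG)\to0
\]
for the Hodge filtration of the covariant Dieudonn\'e crystal, evaluated on the
base ring.

\begin{enumerate}
\item (Grothendieck-Messing \cite[V.1.6]{messing}.) Let $A'\to A$ be a surjection
of Artinian base rings with square-zero kernel. For $\fG'$ over $A'$, the module
$\D(\fG')$ depends only on $\fG=\fG'_{/A}$, and does so functorially. Lifts of $\fG$
are equivalent to lifts of $\Fil(\fG)$ to a direct summand of this module, and a
homomorphism lifts if and only if it respects the lifted summands. For
$A'=A[\epsilon]$ the module is $\D(\fG)\otimes_AA[\epsilon]$, and the lifts of
$\fG$ form the $A$-module $\Hom_A(\Fil(\fG),\Lie(\fG))$.

\item (The same up to isogeny; see \cite[Propositions 5.15 and 5.37]{RZ}.) Let $D$
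be the value on $W$ of the crystal of $\fg$, and let $K/W[1/p]$ be finite. For a
deformation $\fG$ to $\co_K$ there is a functorial identification
$\D(\fG)\otimes K=D\otimes_WK$. A quasi-isogeny $\fg\to\fg$ lifts to a
quasi-isogeny between two such deformations if and only if it carries the Hodge
filtration of the first to that of the second.

\item (Tate \cite[Theorem 4]{tate}.) Over $\co_K$ the Tate module functor, with
values in Galois modules, is fully faithful.

\item (Tate \cite[Proposition 1]{tate}.) Connected Barsotti-Tate groups are
equivalent to $p$-divisible formal Lie groups.
\end{enumerate}

For a point of $\M$ the two embeddings $\Z_{p^2}\to W$ split each of the modules
above into two summands, which we index by $i=1,2$. The $\Fil_i$ and $\Lie_i$ are
free of rank one. Hence (a) shows that $R$ is a power series ring in two variables
over $W$.

\begin{Lem}\label{Lem:faithful}
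Let $\fG\in\Y(A)$, where $A$ is contained in a field $L$. Then $\co_c$ acts
faithfully on the base change to $L$ of the formal Lie group of $\fG$.
\end{Lem}

\begin{proof}
By (d) the action over $A$ is faithful, and it is given by power series with
coefficients in $A\subset L$.
\end{proof}

\subsection{An involution}\label{ss:involution}

An automorphism $g$ of $\fg$ which normalizes $\Z_{p^2}$ acts on $\M$ by
$g*(\fG,\rho)=(\fG,\rho\circ g^{-1})$. It fixes a deformation if and only if it
lifts to that deformation. This applies to $g\in\Delta^\times$, and also to the
involution $\theta=1\otimes\sigma$ of $\fg_0\otimes\Z_{p^2}$, which satisfies
$\theta g\theta=g^\sigma$.

\begin{Lem}\label{Lem:fixed}
The functor $\otimes\,\Z_{p^2}$ identifies $\M_0$ with the fixed locus of $\theta$.
For $g\in\Delta^\times$, the intersection $\M_0\cap(g^{-1}*\M_0)$ is the locus in
$\M_0$ to which $g^{-1}g^\sigma$ lifts.
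\end{Lem}

\begin{proof}
As $\Z_{p^2}$ is unramified, it generates together with $\sigma$ the ring
$\End_{\Z_p}(\Z_{p^2})\cong M_2(\Z_p)$. So the fixed locus classifies deformations
of $\fg_0\times\fg_0$ with its action of $M_2(\Z_p)$, and the first claim is Morita
equivalence. If $P$ is fixed by $\theta$ then $\theta g*P=g^\sigma*P$, and this
equals $g*P$ if and only if $g^{-1}g^\sigma$ fixes $P$.
\end{proof}

\subsection{The Hasse-Witt locus}\label{ss:hasse}

Over $R/pR$ the Verschiebung of the universal deformation induces maps of free rank
one modules $\Lie_i(\fG^{(p)})\to\Lie_i(\fG)$. These are given by elements
$h_i\in R/pR$, well defined up to units, and $\theta$ interchanges the ideals
$(h_1)$ and $(h_2)$. Choose a lift $x_1\in R$ of $h_1$, and put $x_2=\theta(x_1)$.

\begin{Lem}\label{Lem:coordinates}
We have $R=W[[x_1,x_2]]$, and $\M_0$ is defined by $x_1=x_2$.
\end{Lem}

\begin{proof}
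On the Dieudonn\'e module of $\fg_0$ the operators $F$ and $V$ have the same image.
Therefore the image of $\D(\fg^{(p)})\to\D(\fg)$ is $\Fil(\fg)$, and the $h_i$ are
nonunits. If $\fG$ is a deformation to $\F[\epsilon]$, then by
\S\ref{ss:dieudonne}(a) the image of $\D(\fG^{(p)})\to\D(\fG)$ is
$\Fil(\fg)\otimes\F[\epsilon]$. If both $h_i$ vanish at $\fG$, this image equals
$\Fil(\fG)$, and $\fG$ is the trivial deformation. Thus $p,x_1,x_2$ generate the
maximal ideal of $R$. The second claim follows from Lemma \ref{Lem:fixed}.
\end{proof}

We will also use the coordinates $x=x_1$ and $y=x_1-x_2$, in which
$\M_0=\Spf(W[[x]])$ is the divisor $y=0$.

\begin{Lem}\label{Lem:hasse}
A prime ideal $\fp\subset R$ containing $J$ and $p$ contains $x_1$ or $x_2$.
\end{Lem}

\begin{proof}
Otherwise, over an algebraically closed field containing $R/\fp$, the Verschiebung
of the universal formal Lie group is an isomorphism. This group is then
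$\widehat{\mathbb G}_m^2$, with endomorphism ring $M_2(\Z_p)$. As $\co_c$ is
commutative of rank four over $\Z_p$, this contradicts Lemma \ref{Lem:faithful}.
\end{proof}


\section{The total proper intersection}

In this section we evaluate the sum in Theorem \ref{ThmD} in terms of the degree of
$\Y_0$ over $W$. We will not need to know its individual terms.

\subsection{The equations and their Jacobian}\label{ss:jacobian}

\begin{Lem}\label{Lem:generators}
The ideal $J$ is generated by two elements. The ideal of $\Y_0$ in $W[[x]]$ is
generated by a distinguished polynomial $f$.
\end{Lem}

\begin{proof}
Let $\fm$ be the maximal ideal of $R$. For large $n$ the kernel of
\[
R/(\fm J+\fm^n)\to R/(J+\fm^n)
\]
is $J/\fm J$, by the Artin-Rees lemma, and has square zero. By
\S\ref{ss:dieudonne}(a), $\gamma$ acts on $\D$ over the ring on the left, and lifts
to an intermediate quotient exactly when the two induced maps $\Fil_i\to\Lie_i$
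vanish there. So $J/\fm J$, and hence $J$, has two generators. The same argument
for $\fg_0$ gives one generator for the ideal of $\Y_0$. It is not divisible by
$p$, since $J\not\subset(p,y)$ by Lemma \ref{Lem:hasse}. Now apply Weierstrass
preparation.
\end{proof}

\begin{Cor}\label{Cor:candidates}
Every vertical component of $\Y$ is one of the curves
$\mathfrak V_i=\Spf(R/(p,x_i))$. These satisfy $I(\mathfrak V_i,\M_0)=1$, and have
the same multiplicity $m\ge0$ in $\Y$, where $m=0$ means that they are not
components.
\end{Cor}

\begin{proof}
A minimal prime over $J$ has height at most two, so the first claim follows from
Lemma \ref{Lem:hasse}. The ideal $(p,x_i,y)$ is maximal, and $\theta$ preserves $\Y$
and interchanges the two curves.
\end{proof}

A \emph{geometric point} will mean a point with values in $\co_K$, for some finite
extension $K\subset\overline K$ of $W[1/p]$. The \emph{type} of a geometric point of
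$\Y$ is its Hodge filtration in $D\otimes\overline K$. Each plane
$D_i\otimes\overline K$ is the standard representation of
$\Delta\otimes_{\Z_{p^2}}\overline K\cong M_2(\overline K)$, so $\delta$ acts on it
with eigenvalues $\lambda$ and $-\lambda$. The line $\Fil_i$ is one of the two
eigenlines. There are thus four possible types, according to the scalars
$\pm\lambda$ by which $\delta$ acts on $\Lie_1$ and $\Lie_2$. The type is
\emph{standard} if these two scalars agree, as they do at points of $\Y_0$.

\begin{Prop}\label{Prop:jacobian}
Write $J=(\alpha_1,\alpha_2)$. At every geometric point of $\Y$,
\[
\ord\,\frac{\partial(\alpha_1,\alpha_2)}{\partial(x,y)}=2c+d .
\]
At every root $z$ of $f$ we have $\ord\,f'(z)=c+d/2$.
\end{Prop}

\begin{proof}
Reduce the point to $A=\co_K/p^n\co_K$, and consider the $A$-module of its lifts to
$\Y(A[\epsilon])$. On the one hand, this is the kernel of the Jacobian matrix acting
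on $A^2$. On the other hand, by \S\ref{ss:dieudonne}(a) it is the module of pairs of
maps $\Fil_i\to\Lie_i$ over $A$ which commute with $\gamma$. The scalars by which
$\gamma$ acts on $\Fil_i$ and $\Lie_i$ differ by $\pm\lambda$, so this is the kernel
of $\lambda$ on $A^2$. Comparing lengths as $n\to\infty$ shows that the Jacobian
determinant has the valuation of $\lambda^2$. For $\Y_0$ the argument is the same,
with a single map $\Fil\to\Lie$.
\end{proof}

\begin{Cor}\label{Cor:reduced}
The horizontal components of $\Y$ correspond bijectively to the Galois orbits of
geometric points, and have multiplicity one.
\end{Cor}

\begin{proof}
The maximal ideals $\mathfrak n$ of $R[1/p]$ are the Galois orbits of geometric
points of $\M$ \cite[Lemma 7.1.9]{dejong}, and their local rings are regular of
dimension two. If $J\subset\mathfrak n$, the Jacobian is nonzero at $\mathfrak n$,
so $\alpha_1,\alpha_2$ form a basis of $\mathfrak n/\mathfrak n^2$. Hence the
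localization of $(R/J)[1/p]$ at each maximal ideal is a field, and this Noetherian
ring is a finite product of fields.
\end{proof}

\subsection{The residual curve}

\begin{Prop}\label{Prop:total}
We have
\[
\sum_{\fC\ \mathrm{proper}}\mult_\Y(\fC)\cdot I(\fC,\M_0)=(c+d/2)\deg(f).
\]
\end{Prop}

\begin{proof}
The image of $J$ in the local ring $R/(y)$ is $(f)$, so one of the two generators of
$J$ maps to a unit multiple of $f$. After rescaling it and subtracting a multiple of
it from the other, we have
\[
J=(\alpha,y\beta),\qquad \alpha\equiv f\pmod y .
\]
At a root $z$ of $f$, the Jacobian of these generators is
\[
\det\begin{pmatrix}f'(z)&*\\0&\beta(z,0)\end{pmatrix}=f'(z)\,\beta(z,0).
\]
Proposition \ref{Prop:jacobian} therefore gives $\ord\,\beta(z,0)=c+d/2$. Set
$S=R/(\alpha,\beta)$. Then $S/yS$ is the cokernel of $\beta(x,0)$ on the free
$W$-module $W[[x]]/(f)$, and so
\[
\length(S/yS)=\sum_{f(z)=0}\ord\,\beta(z,0)=(c+d/2)\deg(f).
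\]

Note that $S[1/y]=(R/J)[1/y]$. If $S=0$ there are no proper components, and we are
done. Otherwise $\alpha,\beta,y$ is a system of parameters of the regular ring $R$,
hence a regular sequence. Thus $S$ has dimension one and $y$ is not a zero divisor
in it. The minimal primes of $S$ are therefore the proper components of $\Y$, with
the same multiplicities, and by \cite[Lemma A.2.7]{fulton}
\[
\length(S/yS)=\sum_{\fp\ \mathrm{minimal}}
\length(S_\fp)\cdot\length\big(S/(\fp,y)\big).\qedhere
\]
\end{proof}


\section{Horizontal components}

In \S\ref{ss:orbits} we describe the $\co_E^\times$-orbits of geometric points of
$\Y$. Together with Proposition \ref{Prop:jacobian}, this gives in
\S\ref{ss:quasi-canonical} a quick proof of the part of the Gross-Keating theory
that we need. We then list the horizontal components and intersect them with
$\M_0$.

\subsection{Orbits of geometric points}\label{ss:orbits}

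The elements of $\co_E$ which lift to a geometric point $P$ of $\Y$ form a
$\Z_{p^2}$-order containing $\co_c$. It equals $\co_s$ for some $0\le s\le c$,
called the \emph{level} of $P$. The action of $\co_E^\times$ preserves level and
type, and the stabilizer of $P$ is $\co_s^\times$.

\begin{Lem}\label{Lem:orbits}
Let $P$ and $P'$ be geometric points of $\Y$ of the same level. Suppose
$g\in\Delta[1/p]^\times$ normalizes $E$ and carries the type of $P$ to that of $P'$.
Then there is a $\xi\in E^\times$ with $\xi g\in\Delta^\times$ and $P'=\xi g*P$. In
particular, points of the same level and type lie in one $\co_E^\times$-orbit.
\end{Lem}

\begin{proof}
Let $s$ be the level, and let $T$ and $T'$ be the Tate modules. By
\S\ref{ss:dieudonne}(b), $g$ lifts to a quasi-isogeny, so $gT$ is a lattice in
$T'[1/p]$. The latter is a faithful $E$-module of dimension two over $\Q_{p^2}$,
hence free of rank one. By \S\ref{ss:dieudonne}(c), both $gT$ and $T'$ have
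multiplier ring $\co_s$ in $E$. Proper ideals of a quadratic order over a discrete
valuation ring are principal, so $\xi gT=T'$ for some $\xi\in E^\times$. By
\S\ref{ss:dieudonne}(c) again, the lift of $\xi g$ is an isomorphism. For the last
claim take $g=1$ and use $E\cap\Delta^\times=\co_E^\times$.
\end{proof}

\begin{Lem}\label{Lem:one type}
If $E_0$ is unramified, every geometric point of $\Y$ has standard type, and points
of the same level have the same type.
\end{Lem}

\begin{proof}
Here $\lambda\in\Z_{p^2}$ and $\lambda^\sigma=-\lambda$. At a nonstandard point, one
of the nonzero elements $\delta\pm\lambda$ of $\co_c$ would kill the Lie algebra. In
characteristic zero it would then kill the formal Lie group, contrary to Lemma
\ref{Lem:faithful}.

The two standard types are interchanged by any $g\in\Delta[1/p]^\times$ which
anticommutes with $\delta$. If both occurred at one level, Lemma \ref{Lem:orbits}
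would give an automorphism of $\fg$ conjugating a generator $\eta$ of $\co_{E_0}$ to
$\bar\eta$. But $\eta$ and $\bar\eta$ act on $\Lie(\fg)$ by scalars, and these are
distinct because $\eta-\bar\eta$ is a unit.
\end{proof}

Hilbert's Theorem 90, for the \'etale quadratic extension $\co_s$ of the local ring
$\co_{0,s}$, says that every $u\in\co_s$ with $uu^\sigma=1$ equals
$\zeta^{-1}\zeta^\sigma$ for some $\zeta\in\co_s^\times$. Hence, for
$\xi\in\co_E^\times$,
\begin{equation}\label{hilbert90}
\xi^{-1}\xi^\sigma\in\co_s\iff\xi\in H_s .
\end{equation}
If $P$ is a geometric point of $\Y_0$ of level $s$, Lemma \ref{Lem:fixed} turns this
into
\begin{equation}\label{return}
\xi*P\text{ lies on }\M_0\iff\xi\in H_s .
\end{equation}

\subsection{Quasi-canonical lifts}\label{ss:quasi-canonical}

Let $f_s$ be the polynomial $f$ of Lemma \ref{Lem:generators} for $c=s$, and put
$f_{-1}=1$. By Proposition \ref{Prop:jacobian} it has simple roots. So
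$\varphi_s=f_s/f_{s-1}$ is a distinguished polynomial, whose roots are the geometric
points of level $s$ on $\M_0$. Let $e_0$ be the ramification degree of $E_0$, and
for $s\ge1$ put
\[
e_s=e_0\cdot[\co_{E_0}^\times:\co_{0,s}^\times]=
\begin{cases}(p+1)p^{s-1}&\text{if $E_0$ is unramified,}\\
2p^s&\text{if $E_0$ is ramified.}\end{cases}
\]

\begin{Prop}[Gross, Keating]\label{Prop:GK}
The polynomial $\varphi_s$ has degree $e_s$, and is Eisenstein if $e_s>1$. Every
standard geometric point of $\Y$ of level $s$ has the same type as some root of
$\varphi_s$.
\end{Prop}

\begin{proof}
Since $\co_{E_0}$ acts on $\fg_0$, the polynomial $f_0=\varphi_0$ is not a unit. Fix
a root $z$ of it. For $s\ge1$ we have $f_s'(z)=f_{s-1}'(z)\varphi_s(z)$, and
Proposition \ref{Prop:jacobian} gives
\begin{equation}\label{eisenstein}
\ord\,\varphi_s(z)=1 .
\end{equation}
In particular every $\varphi_s$ has a root.

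If $E_0$ is unramified, only one type occurs at level $s$, by Lemma
\ref{Lem:one type}. If $E_0$ is ramified then $\lambda$ and $-\lambda$ are conjugate
over $W[1/p]$, so both standard types occur among the roots of $\varphi_s$. This
proves the last claim, and shows that the roots have $e_0$ types. By Lemma
\ref{Lem:orbits} and (\ref{return}), the roots of each type are permuted simply
transitively by $H_s/\co_s^\times\cong\co_{E_0}^\times/\co_{0,s}^\times$. Thus
$\deg(\varphi_s)=e_s$.

If $E_0$ is ramified, the action on the Lie algebra maps the discrete valuation ring
$\co_{E_0}\otimes W$ to $W[x]/(\varphi_0)$. Both are free of rank two over $W$ and
the first is integrally closed, so they are equal and $\varphi_0$ is Eisenstein.
Hence $\ord(z)\ge1/e_0$, which is also true in the unramified case. For $s\ge1$ we
have $e_s>e_0$, so every nonconstant term of $\varphi_s$ has valuation greater than
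$1$ at $z$. By (\ref{eisenstein}) the constant term has valuation $1$.
\end{proof}

It follows that $\fC(s)=\Spf(W[[x]]/(\varphi_s))$, and that $N_s=\deg(f_s)$ is given
by $N_{-1}=0$ and
\begin{equation}\label{degree}
N_s=e_0+\cdots+e_s=
\begin{cases}q_{s+1}+q_s&\text{if $E_0$ is unramified,}\\
2q_{s+1}&\text{if $E_0$ is ramified.}\end{cases}
\end{equation}
If $e_s>1$ then $x$ is a uniformizer of $W[[x]]/(\varphi_s)$, and $p$ is a unit
multiple of $x^{e_s}$. So for any product $\psi$ of distinguished polynomials of
degree less than $e_s$,
\begin{equation}\label{small degree}
\length\big(W[[x]]/(\varphi_s,\psi)\big)=\deg(\psi).
\end{equation}

\subsection{Standard components}

By Corollary \ref{Cor:reduced}, a horizontal component is determined by any one of
its geometric points. Galois conjugation preserves the level and the property of
being standard, so we may apply both terms to components.

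\begin{Prop}\label{Prop:standard}
Fix $0\le s\le c$. The standard components of level $s$ are the $\fC(s,\xi)$ with
$\xi\in\co_E^\times/H_s$. They are distinct, and all but $\fC(s)$ are proper. If
$t<s$ and $\xi\in H_t\smallsetminus H_{t+1}$, then
\[
I(\fC(s,\xi),\M_0)=N_t .
\]
\end{Prop}

\begin{proof}
By Proposition \ref{Prop:GK} and Lemma \ref{Lem:orbits}, every standard point of
level $s$ is an $\co_E^\times$-translate of a point of $\fC(s)$. As $\fC(s)$ is the
only component of level $s$ inside $\M_0$, (\ref{return}) shows that its stabilizer
is $H_s$.

If $\xi\in H_t\smallsetminus H_{t+1}$ then $\Z_{p^2}[\xi^{-1}\xi^\sigma]=\co_t$ by
(\ref{hilbert90}). By Lemma \ref{Lem:fixed}, the intersection
$\M_0\cap(\xi^{-1}*\M_0)$ is then defined in $\M_0$ by $f_t$. Hence
\[
I(\fC(s,\xi),\M_0)=\length\big(\fC(s)\cap(\xi^{-1}*\M_0)\big)
=\length\big(W[[x]]/(\varphi_s,f_t)\big),
\]
and this is $N_t$ by (\ref{small degree}).
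\end{proof}

\begin{Cor}\label{Cor:standard sum}
The sum of $I(\fC,\M_0)$ over the proper standard components of level $s$ is
$se_s+N_{s-1}-4q_s$.
\end{Cor}

\begin{proof}
We may assume $s\ge1$. By Proposition \ref{Prop:standard}, $I(\fC(s,\xi),\M_0)$ is
the sum of those $e_t$ for which $\xi\in H_t$. The desired sum is therefore
\[
\sum_{0\le t<s}e_t\big([H_t:H_s]-1\big),\qquad\text{where}\quad
[H_t:H_s]=\frac{e_t}{e_s}\,[\co_t^\times:\co_s^\times].
\]
If $t\ge1$ or $E_0$ is ramified, then $[\co_t^\times:\co_s^\times]=p^{2(s-t)}$ and
$e_t[H_t:H_s]=e_s$. In the remaining case
$[\co_0^\times:\co_s^\times]=(p^2-1)p^{2s-2}$ and $e_0[H_0:H_s]=e_s-2p^{s-1}$. So
the sum is $se_s-N_{s-1}$ if $E_0$ is ramified, and $se_s-N_{s-1}-2p^{s-1}$ if not.
Both agree with the stated value, by (\ref{degree}).
\end{proof}

\subsection{Nonstandard components}\label{ss:nonstandard}

In this subsection $E_0$ is ramified. Choose $\kappa\in\Z_{p^2}^\times$ with
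$\kappa^\sigma=-\kappa$. Then $E_0'=\Q_p(\kappa\delta)$, and its discriminant also
has valuation $d$.

We recall from \cite[\S4.3]{howard} why $w$ exists. The order $\Delta$ is the
stabilizer of a pair of lattices $\Lambda'\subset\Lambda$ of colength one in
$\Q_{p^2}^2$. Either embedding of $\co_E$ makes $\Lambda$ free of rank one over this
discrete valuation ring, with $\Lambda'$ as its maximal submodule. Any isomorphism
between the two module structures therefore lies in $\Delta^\times$.

\begin{Prop}\label{Prop:nonstandard}
Fix $0\le s\le c$. The nonstandard components of level $s$ are the $\fC'(s,\xi)$
with $\xi\in\co_E^\times/H'_s$. They are distinct and proper, and the sum of their
intersection numbers with $\M_0$ is $de_s/2$. If $p$ is odd, each intersection
number is $1$.
\end{Prop}

\begin{proof}
Let $\Y'$ be the analogue of $\Y$ for $E_0'$ and $j'$. The action of $w$ is an
$\co_E^\times$-equivariant isomorphism $\Y'\to\Y$ which preserves levels. A point of
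$\Y$ is nonstandard exactly when $\kappa\delta$ acts on its Lie algebra by a scalar,
that is, when it comes from a standard point of $\Y'$. So the classification follows
from Proposition \ref{Prop:standard} for $\Y'$. There are
$[\co_E^\times:H_s']=e_s/2$ such components, and none lies in $\M_0$. It remains to
show that their average intersection number is $d$.

Put $g=\xi w$, $a=\kappa\bar gg^\sigma$, and $b=j'(\kappa\delta)\in\Delta_0$.
Conjugation by $g$ takes $b$ to $\kappa\delta$, and so conjugation by $g^\sigma$
takes $b$ to $-\kappa\delta$. As $a$ is a $\Z_{p^2}^\times$-multiple of
$g^{-1}g^\sigma$, it anticommutes with $b$. Hence $\bar a=-a$, and
$a^\sigma=-\kappa\bar g^\sigma g=-\bar a=a$. Thus $a$ is a unit of trace zero in
$\Delta_0$. By Lemma \ref{Lem:fixed}, the number $I=I(\fC'(s,\xi),\M_0)$ is the
length of the intersection of $\fC'(s)$ with the divisor $Z\subset\M_0$ to which $a$
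lifts. Proposition \ref{Prop:GK}, applied to the order $\Z_p[a]$, describes $Z$.

If $p$ is odd then $\Z_p[a]$ is an unramified maximal order. So $Z$ has degree one,
and (\ref{small degree}) gives $I=1=d$.

Now let $p=2$. If $a^2\equiv3\pmod4$ then $\Z_2[a]$ is a ramified maximal order, and
$Z$ has degree $2$. If $a^2\equiv1\pmod4$ then $\Z_2[a]$ has index $2$ in an
unramified maximal order, and $Z$ has components of degrees $1$ and $3$.

For $s=0$, reduction modulo $2$ shows that $I\ge2$. Proposition \ref{Prop:total}
with $c=0$ reads $I+2m=d\le3$, and so $I=d$.

For $s\ge1$, (\ref{small degree}) gives $I=2$ if $a^2\equiv3\pmod 4$, and $I=4$
otherwise. We have
\[
a^2=-\kappa^2\,\Nm_{\Q_{p^2}/\Q_p}(\Nrd(w))\cdot\Nm_{E/\Q_p}(\xi).
\]
As $E/E_0'$ is unramified, $a^2$ is uniformly distributed in a coset of
$\Nm(\co_{E_0'}^\times)\subset\Z_2^\times$ when $\xi$ varies over $\co_E^\times$.
This is the nontrivial coset, because $a$ and $b$ anticommute and generate a
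division algebra. The quadratic character of $E_0'$ has conductor $2^d$. So if $d=2$
all of this coset is congruent to $3$ modulo $4$, and if $d=3$ half of it is. In
both cases the average of $I$ is $d$.
\end{proof}


\section{Vertical components}

The only unknown left in Proposition \ref{Prop:total} is the integer $m$ of
Corollary \ref{Cor:candidates}.

\subsection{Vertical multiplicities}

\begin{Prop}\label{Prop:vertical}
We have $m=\sum_{k=1}^c2k\,p^{c-k}$. In particular $\Y$ has no vertical component if
$c=0$, and its vertical components are $\mathfrak V_1$ and $\mathfrak V_2$ if $c>0$.
\end{Prop}

\begin{proof}
Horizontal components have multiplicity one. By Corollary \ref{Cor:standard sum} and
Proposition \ref{Prop:nonstandard} (or Lemma \ref{Lem:one type}, when $d=0$), the
proper ones of level $s$ contribute
\[
(s+\tfrac d2)e_s+N_{s-1}-4q_s=(s+\tfrac d2)N_s-(s-1+\tfrac d2)N_{s-1}-4q_s
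\]
to the total proper intersection. The sum over $0\le s\le c$ telescopes, and
Proposition \ref{Prop:total} becomes
\[
2m+(c+\tfrac d2)N_c-4(q_1+\cdots+q_c)=(c+\tfrac d2)N_c .
\]
Hence $m=2(q_1+\cdots+q_c)=\sum_{k=1}^c2k\,p^{c-k}$.
\end{proof}


\end{document}
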